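\documentclass[11pt, reqno]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CaP}{\mathbb{OP}^2}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\fol}{\mathcal{F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\GG}{\mathsf{G}}

\title{Infinitesimally polar foliations on the Cayley plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C35, 57R18}
\keywords{Singular Riemannian foliation, infinitesimally polar, orbifold, Cayley projective plane}

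\begin{document}

\begin{abstract}\noindent
We show that every infinitesimally polar foliation on the Cayley projective plane is polar. This classifies all its singular Riemannian foliations of codimension at most two, and all those whose leaf space is an orbifold.
\end{abstract}

\maketitle

\section{Introduction}

A singular Riemannian foliation is \emph{polar} if every point lies on a section, that is, on a totally geodesic submanifold which meets all leaves and always does so orthogonally. It is \emph{infinitesimally polar} if the slice foliation that it induces on each normal space to a leaf is polar. The second condition is much weaker than the first. For instance, it holds for every regular Riemannian foliation and for every foliation of codimension at most two. We call a foliation \emph{trivial} if it has a single leaf or if all its leaves are points.

Dom\'inguez-V\'azquez, Mendes and Radeschi \cite{DMR26} recently proved that the Cayley projective plane $\CaP$ carries, up to congruence, exactly eight nontrivial polar foliations, listed in Table~\ref{T:list}. We show that their list is complete under the infinitesimal hypothesis alone. In particular, in codimension at most two it is complete with no hypothesis at all.

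\begin{mainthm}
Let $\fol$ be a nontrivial singular Riemannian foliation on $\CaP$, whose leaves are not assumed to be closed. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\fol$ is infinitesimally polar.
\item The leaves are closed, and the leaf space is a Riemannian orbifold.
\item The local quotients of the regular part of $\fol$ have sectional curvature uniformly bounded above.
\item $\fol$ has codimension at most two.
\item $\fol$ is polar.
\end{enumerate}
Thus each of these conditions holds if and only if $\fol$ is congruent to a foliation in Table~\ref{T:list}.
\end{mainthm}

\renewcommand{\arraystretch}{1.3}
\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\fol$ & codim & Leaf space\\
\hline\hline
$\Spin(9)$ & 1 & $[0,\pi/2]$\\
$\Sp(3)\cdot\Sp(1)$ & 1 & $[0,\pi/4]$\\
\hline
$\Spin(8)$ & 2 & triangle $(\pi/2,\pi/2,\pi/2)$\\
$\Spin(7)\cdot\SO(2)$,\quad $\SU(4)\cdot\SU(2)$,\quad $\fol_c$ & 2 & triangle $(\pi/2,\pi/2,\pi/4)$\\
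$\SU(3)\cdot\SU(3)$,\quad $\SO(3)\cdot\GG_2$ & 2 & triangle $(\pi/2,\pi/3,\pi/4)$\\
\hline
\end{tabular}
\medskip
\caption{The classification of \cite{DMR26}. A group stands for its orbit foliation, and $\fol_c$ is the inhomogeneous foliation of \cite[Proposition 5.5]{DMR26}. The triangles have curvature $1$ and the indicated angles.}
\label{T:list}
\end{table}

In particular, the transverse curvature of a foliation on $\CaP$ of codimension between $3$ and $15$ is always unbounded. The bound in (d) cannot be raised. Indeed, the subgroup $\Spin(7)\subset\Spin(9)$ covering $\SO(7)\subset\SO(9)$ acts on the tangent space at a fixed point by two copies of the spin representation, and so has cohomogeneity three. We do not classify the foliations of codimension at least three.

Infinitesimally polar foliations were introduced by Lytchak and Thorbergsson \cite{LT10}, who characterized them by the local versions of (b) and (c). Their global structure was studied by Lytchak \cite{Lyt10}, and recently by Caramello and Ribeiro dos Santos \cite{CR26}. Gorodski and Lytchak \cite{GL16} classified the homogeneous ones on spheres. On spheres, infinitesimally polar foliations are often not polar: besides the Hopf fibrations, there are Radeschi's Clifford foliations \cite{Rad14}, whose quotients include hemispheres of curvature $4$ of arbitrarily large dimension. The twistor fibration $\CP^3\to\sph^4$ is a nonpolar example on a projective space.

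On $\CaP$, polar actions were classified by Podest\`a and Thorbergsson \cite{PT99} and by Gorodski and Kollross \cite{GK16}. The closest precedent for our result is \cite[Theorem 1.1(c)]{GK16}, which says that an infinitesimally polar \emph{action} on $\CaP$ is polar. Without homogeneity, Lytchak \cite{Lyt14} showed that nontrivial polar foliations on $\CaP$ have codimension at most two, and the classification is the main theorem of \cite{DMR26}. The two cases in the last row of Table~\ref{T:list} were settled independently by Wiesendorf \cite{Wie26}. These three papers assume the existence of sections, which is what we have to prove.

Our argument uses no group action, and it does not depend on the classification in \cite{DMR26}. First, a soul argument shows that the leaves are closed and that the leaf space is a Coxeter orbifold. Second, we study pairs of submanifolds of $\CaP$ each of which is a deformation retract of the complement of the other. Their cohomology and Stiefel--Whitney classes force the leaf space to be a simplex. Third, we count focal points along closed geodesics. This shows that a certain integer $N$, determined by the multiplicities, equals $22$ or $11$. The first value forces the foliation to be polar, and the second is excluded by the topological results.

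Section~\ref{S:prelim} collects the background material. Section~\ref{S:leafspace} describes the leaf space, Section~\ref{S:dual} contains the topological results, and Section~\ref{S:proof} proves the Main Theorem.

\section{Preliminaries}\label{S:prelim}

\subsection{The Cayley plane}\label{S:cayley}
Throughout, $M=\CaP$ is scaled so that $1\le\sec\le4$. Unit speed geodesics then have period $\pi$. Their conjugate times in $(0,\pi]$ are $\pi/2$ and $\pi$, with multiplicities $7$ and $15$. A subspace of $T_pM$ on which $\sec\equiv1$ has dimension at most two \cite[Lemma 2.1]{DMR26}.

All homology and cohomology is taken with $\ZZ_2$ coefficients. The manifold $M$ is $7$-connected, and $H^*(M)=\ZZ_2[x]/(x^3)$ with $\deg x=8$. Its total Wu class is $1+x$, so its total Stiefel--Whitney class is
\begin{equation}\label{E:wM}
w(M)=1+x+x^2.
\end{equation}

\subsection{Singular Riemannian foliations}\label{S:srf}
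Let $\fol$ be a singular Riemannian foliation on $M$ of codimension $d$. We write $L_p$ for the leaf through $p$, $M_0$ for the union of the regular leaves, and $\fol_p$ for the slice foliation on $\nu_p=\nu_pL_p$. We need two general facts.

\emph{The slice theorem} \cite{MR19}. The normal bundle of a closed leaf $L_p$ has as structure group the group $\mathsf O(\fol_p)$ of linear isometries of $\nu_p$ taking leaves to leaves. Near the zero section, the normal exponential map identifies $\fol$ with the foliation of this bundle determined by $\fol_p$.

\emph{Equifocality} \cite{AT08}. Let $\xi$ be a normal field along a curve in a regular leaf, parallel for the Bott connection. Then the curve $\exp(\xi)$ lies in a single leaf. If $L$ is a regular leaf with trivial holonomy, then every leaf is the image of $L$ under $\exp\circ\,\xi$ for some parallel normal field $\xi$ on $L$.

\subsection{Polar foliations of Euclidean spaces}\label{S:euclid}
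Consider a polar foliation of a Euclidean space having the origin as a leaf, and let $V\cong\RR^d$ be a section. The leaf space is $V/W$, where the \emph{Weyl group} $W$ is a finite reflection group. Each mirror $H$ of $W$ has a multiplicity $m_H\ge1$, which is invariant under $W$. The following facts can be found in \cite{Ter85,PaTe88}.
\begin{enumerate}[(P1)]
\item The leaf through $y\in V$ has codimension $d+\sum_{H\ni y}m_H$.
\item If $(V,W)=(V',W')\times(V'',W'')$, then the foliation is a product of two polar foliations with these sections and Weyl groups.
\item Every $W$-invariant polynomial on $V$ extends to a polynomial that is constant on the leaves. By \cite{Sch75}, the same holds for smooth functions.
\end{enumerate}
If $d=2$ and $W\neq1$, the foliation is the cone over a family of isoparametric hypersurfaces of the unit sphere. Then $W$ is dihedral of order $2g$, with $g\in\{1,2,3,4,6\}$ by M\"unzner \cite{Mun81}. By (P1), the Euclidean space has dimension $2+g(m+m')/2$, where $m,m'$ are the multiplicities of the two sides of a chamber.

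\subsection{Infinitesimally polar foliations}\label{S:infpolar}
Polar foliations are infinitesimally polar. So are foliations with $d\le2$, because their slice foliations have codimension at most one in the unit sphere.

By \cite[Theorem 1.4]{LT10}, the slice foliation $\fol_p$ is polar if and only if the curvature of the local quotients of $M_0$ is bounded near $p$. In that case a neighbourhood of $p$ has as quotient a Riemannian orbifold, modelled on a chamber of the Weyl group $W_p$ of $\fol_p$. The singular leaves correspond to boundary points, and horizontal geodesics project to orbifold geodesics. By O'Neill's formula, these orbifolds have curvature at least $1$.

Let $\fol$ be infinitesimally polar, and let $\gamma$ be a horizontal geodesic with $\gamma(0)\in M_0$. By \cite[\S3.2]{Lyt09} and \cite{LT10}, the multiplicity of $\gamma(t)$ as a focal point of $L_{\gamma(0)}$ is
\begin{equation}\label{E:focal}
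\bigl(\dim L_{\gamma(0)}-\dim L_{\gamma(t)}\bigr)+c(t),
\end{equation}
where $c(t)$ is the multiplicity of $t$ as a conjugate time of the projected geodesic.

\section{The leaf space}\label{S:leafspace}

In this section $\fol$ is a nontrivial infinitesimally polar foliation on $M$, of codimension $d$. We first show that its leaves are closed, and then describe the quotient.

\subsection{Closedness of the leaves}
The next proof adapts the soul argument for orbit spaces, as in \cite{Wil06}, to leaves that may not be closed. The use of small circles around strata of codimension two comes from \cite{Lyt10}.

\begin{proposition}\label{P:closed}
The foliation $\fol$ has singular leaves, all its leaves are compact, and all its regular leaves have trivial holonomy.
\end{proposition}

\begin{proof}
If $\fol$ were regular, $TM$ would be a sum of two bundles of rank less than $16$. Each would have total Stiefel--Whitney class $1$ or $1+x$, contradicting \eqref{E:wM}. So $M\setminus M_0$ is nonempty. The distance $f$ to this closed saturated set is constant on leaves, and $0<f\le\pi/2$ on $M_0$. Put $\psi=\sin f$.

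{\it Step 1: $\psi$ is strictly concave along horizontal geodesics in $M_0$.} A shortest geodesic $\alpha$ from a point of $M_0$ to $M\setminus M_0$ is horizontal. By the first variation formula, its projection ends orthogonally at an interior point of a face of the local quotient. The local quotients along $\alpha$ therefore glue to a manifold of curvature at least $1$ with totally geodesic boundary. Curves close to the projection of $\alpha$ lift to horizontal curves of the same length. The usual second variation argument for the distance to the boundary now gives $\psi''\le-\psi<0$, in the barrier sense, along unit speed horizontal geodesics.

{\it Step 2: $M_0$ deformation retracts onto a compact leaf.} Let $L$ be a leaf on which $\psi$ is maximal. Then $\psi$ is maximal on the closure $\overline L$. Two distinct nearby plaques in $\overline L$ would be joined by a short horizontal geodesic in $M_0$, which Step 1 forbids. Hence $L$ is compact.

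Let $p\in M_0\setminus L$. A shortest geodesic from $p$ to $L$ is horizontal. It stays in $M_0$, since by \eqref{E:focal} any singular point on it would be a focal point of $L$. Along it, $\psi$ is strictly concave and is maximal at the endpoint, so $\psi$ has positive derivative at $p$. Thus the distance function $f$ has no critical points in $M_0\setminus L$, and its maximum set is $L$. A gradient-like flow deforms $M_0$ into a tubular neighbourhood of $L$, keeping $L$ fixed. This proves the claim.

{\it Step 3: $L$ has trivial holonomy.} The set $M\setminus M_0$ is a finite union of strata of codimension at least two, and $M$ is simply connected. So $\pi_1(M_0)$ is normally generated by small circles around the strata of codimension two. On a normal plane to such a stratum, the slice foliation consists of concentric circles. Each generator is therefore represented by a loop $\mu$ in a regular leaf, with trivial holonomy.

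Take a shortest geodesic $[0,1]\to M_0$ from $\mu(0)$ to $L$. Its initial velocity extends to a parallel normal field $\xi$ along the loop $\mu$. By equifocality, each $\mu_t=\exp(t\xi)$, $t\in[0,1]$, is a loop in a regular leaf, and $\mu_1$ lies in $L$. Holonomy transformations are local isometries, so the set of $t$ for which $\mu_t$ has trivial holonomy is open and closed. Hence $\mu_1$ has trivial holonomy. By Step 2, such loops normally generate $\pi_1(L)\cong\pi_1(M_0)$, and the claim follows.

{\it Step 4: the other leaves.} By equifocality, every leaf is a continuous image of $L$, and so is compact. The regular leaves with nontrivial holonomy form a closed subset $E$ of $M_0$. Suppose that $E\ne\emptyset$, and let $p$ be a maximum point of $\psi|_E$. Then $p\notin L$, so by Step 2 the directional derivative of $\psi$ at $p$ is positive on some horizontal vector $v$. This derivative is a concave function of the direction, and it is invariant under the finite holonomy group of $L_p$. It is therefore positive on the average of the holonomy orbit of $v$. Moving in this averaged direction stays in $E$ and increases $\psi$, a contradiction.
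\end{proof}

\subsection{The shape of the quotient}
From now on assume $d\ge2$, and let $\sigma\colon M\to X=M/\fol$ be the projection. The holonomy of a singular leaf $L_p$ acts trivially on the chamber $\nu_p/\fol_p$. Otherwise it would fix an interior point, and produce a regular leaf with nontrivial holonomy. Thus $X$ is a compact Riemannian orbifold whose local group at $\sigma(p)$ is $W_p$ (cf.~\cite{Lyt10}). It has nonempty boundary and curvature at least $1$.

\begin{proposition}\label{P:shape}
One of the following holds:
\begin{enumerate}[\rm(A)]
\item $X=\tilde X/\Gamma$, where $\tilde X$ is a Riemannian manifold and $\Gamma$ is a nontrivial finite group of isometries. Moreover, $\tilde X$ is equivariantly diffeomorphic to the unit sphere of $\RR^{d+1}$, on which $\Gamma$ acts as a linear reflection group.
\item $d=2$, and $X$ is a disc with at most two corners.
\end{enumerate}
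\end{proposition}

\begin{proof}
If $d=2$, the Gauss--Bonnet formula shows that $X$ is a disc with at most three corners. If there are three, their angles add up to more than $\pi$. Then $X$ is diffeomorphic, as an orbifold, to a spherical Coxeter triangle, and (A) holds.

Let $d\ge3$. By \cite[Theorem 1.5]{GL16}, a compact positively curved orbifold of dimension at least three with nonempty boundary is good, and its universal cover $\tilde X$ is a sphere. The underlying space of $X$ is simply connected, because $M$ is and the leaves are connected. So the deck group $\Gamma$ is generated by its isotropy groups, and hence by reflections. Finally, a reflection group on a positively curved sphere is equivariantly diffeomorphic to a linear one, by \cite[Section 2]{FGT17} (see also \cite{FG16}).
\end{proof}

In case (A) we use the linear model to name points and subsets of $\tilde X$, keeping in mind that the metric need not be round. Each mirror $H$ of $\Gamma$ is a connected totally geodesic hypersurface of $\tilde X$. The slice foliations assign to it a multiplicity $m_H\geq 1$, which is constant along $H$ and invariant under $\Gamma$. By (P1), the leaf $L_y$ over $y\in\tilde X$ satisfies
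\begin{equation}\label{E:codim}
\codim L_y=d+\sum_{H\ni y}m_H.
\end{equation}

\begin{lemma}\label{L:lift}
If $\varphi$ is a smooth function on the orbifold $X$, then $\varphi\circ\sigma$ is smooth on $M$. Its critical points lie over critical points of $\varphi$.
\end{lemma}

\begin{proof}
By the slice theorem, it suffices to check smoothness on a small ball in $\nu_p$. There the function is constant on the leaves of $\fol_p$. On a section it agrees with $\varphi\circ\exp_{\sigma(p)}$, written in an orbifold chart, which is smooth and $W_p$-invariant. So smoothness follows from (P3). If $\nabla\varphi\ne0$ at $\sigma(p)$, then $\varphi\circ\sigma$ has nonzero derivative along a horizontal geodesic that lifts this direction.
\end{proof}

\section{Dual pairs of submanifolds}\label{S:dual}

Let $B_1,B_2\subset M$ be disjoint closed connected submanifolds, of codimensions $k_1+1\ge2$ and $k_2+1\ge 2$. We call them a \emph{dual pair of type $(k_1,k_2)$} if each is a deformation retract of the complement of the other. For example, suppose that $B_1$ and $B_2$ are the maximum and minimum sets of a smooth function with no other critical points. Then the gradient flow shows that they are a dual pair.

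The goal of this section is to find the possible types, and to show that the type $(7,4)$ leaves no room for further foliated structure.

\subsection{The possible types}
The following computation is in the spirit of \cite{Mun81,GH87}. For equifocal hypersurfaces of $M$, the two resulting types were found by Tang \cite{Tan98}. We need a purely topological statement, because our pairs do not come from foliations of codimension one.

\begin{proposition}\label{P:types}
Let $(B_1,B_2)$ be a dual pair of type $(k_1,k_2)$. Assume that $k_1,k_2\ge2$, or that $k_1+k_2=11$. Then, up to order, the type is $(7,15)$ or $(7,4)$. If it is $(7,4)$, then $B_1$ is $3$-connected, and
\begin{equation}\label{E:B1}
H^*(B_1)=\ZZ_2[u]/(u^3),\quad \deg u=4,\qquad w(B_1)=w(\nu B_1)=1+u+u^2.
\end{equation}
\end{proposition}

\begin{proof}
Duality and the Thom isomorphism give
\[
H^j(M,B_2)\cong H^j(M,M\setminus B_1)\cong H_{16-j}(B_1)\cong H^{j-k_1-1}(B_1).
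\]
Now $x|_{B_2}=0$ if and only if $H^8(M,B_2)\to H^8(M)$ is onto. By duality, this means that $H_8(B_1)\to H_8(M)$ is onto, that is, $x|_{B_1}\ne0$. So we can order the pair in such a way that $x|_{B_1}\ne0$ and $x|_{B_2}=0$.

Let $P_i(t)$ be the Poincar\'e polynomial of $B_i$. The exact sequences of $(M,B_2)$ and $(M,B_1)$ give
\begin{equation}\label{E:poincare}
P_2=1-t^7-t^{15}+t^{k_1}P_1,\qquad P_1=1+t^8-t^{15}+t^{k_2}P_2.
\end{equation}
Put $k=k_1$ and $r=k_1+k_2$. Eliminating $P_1$, we get
\begin{equation}\label{E:P2}
(1-t^r)P_2=1+t^k+t^{k+8}-t^7-t^{15}-t^{k+15}.
\end{equation}
Hence the multisets $\{0,k,k+8\}$ and $\{7,15,k+15\}$ agree modulo $r$. Comparing their sums gives $k\equiv29$, and so
\[
\{0,29,37\}\equiv\{7,15,44\}\pmod r.
\]
Thus $r$ divides $7$, $15$ or $44$. In the last case $29\equiv7$ or $29\equiv15$, and either congruence implies that $r$ divides $22$. Therefore $r\in\{2,3,5,7,11,15,22\}$. Since $k\equiv29$ and $0<k<r$, the corresponding types are
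\[
(1,1),\quad(2,1),\quad(4,1),\quad(1,6),\quad(7,4),\quad(14,1),\quad(7,15).
\]
Only $(7,4)$ and $(7,15)$ satisfy the assumption.

Suppose the type is $(7,4)$. Since $B_1\simeq M\setminus B_2$ and $B_2$ has codimension $5$, general position shows that $B_1$ is $3$-connected. Equations \eqref{E:P2} and \eqref{E:poincare} give $P_2=1+t^{11}$ and $P_1=1+t^4+t^8$. Poincar\'e duality then determines the ring $H^*(B_1)$, and $x|_{B_1}=u^2$. The Wu class of $B_1$ is $1+u$, so $w(B_1)=1+u+u^2$. Finally, by \eqref{E:wM},
\[
w(\nu B_1)=(1+u^2)(1+u+u^2)^{-1}=(1+u^2)(1+u)=1+u+u^2.\qedhere
\]
\end{proof}

\subsection{Two obstructions for the type $(7,4)$}
In this subsection $(B_1,B_2)$ is a dual pair of type $(7,4)$. The model is $(\HP^2,\sph^{11})$, the pair of singular orbits of $\Sp(3)\cdot\Sp(1)$.

\begin{lemma}\label{L:notleaf}
$B_1$ is not a leaf of a singular Riemannian foliation on $M$ of codimension two.
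\end{lemma}

\begin{proof}
Suppose it is. The slice foliation $\fol_p$ at $p\in B_1$ is the cone over an isoparametric family in $\sph^7$, with $g(m+m')=12$. As $B_1$ is simply connected, the structure group of $\nu=\nu B_1$ reduces to the identity component $K$ of $\mathsf O(\fol_p)$. This group maps each leaf of $\fol_p$ to itself.

If $g\le2$, a focal set of the family spans a proper subspace of $\RR^8$. So $\nu$ is a sum of two bundles of rank less than $8$. Each has total Stiefel--Whitney class $1$ or $1+u$, contradicting \eqref{E:B1}.

Otherwise $(g;m,m')$ is $(3;2,2)$, $(4;1,2)$ or $(6;1,1)$, up to the order of $m$ and $m'$. By \cite{Car39}, \cite{Tak76} and \cite{DN85}, respectively, $\fol_p$ is the orbit foliation of the isotropy representation of the symmetric space
\[
\SU(3),\qquad \SO(6)/(\SO(2)\times\SO(4)),\qquad \GG_2/\SO(4).
\]
In each case the connected linear isotropy group is the largest connected group of isometries with these orbits \cite{EH99}, so it equals $K$. Since $B_1$ is $3$-connected, the structure group lifts to the universal cover of the semisimple part of $K$. This cover is $\SU(3)$ in the first case, and $\SU(2)\times\SU(2)$ in the other two. By the splitting principle, $w(\nu)$ can be computed from the weights of the representation, reduced modulo $2$.

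In the first case there is a zero weight, so $w_8(\nu)=0$. In the second, the weights are $\pm a\pm b$, each occurring twice, where $a,b$ are the fundamental weights of the two factors. In the third, they are $\pm a\pm b$ and $\pm3a\pm b$. In the last two cases $w(\nu)$ pulls back to $(1+a+b)^4=1+(a+b)^4$, with $a,b$ of degree two, and so $w_4(\nu)=0$. All three cases contradict \eqref{E:B1}.
\end{proof}

\begin{lemma}\label{L:wu}
The class $u$ vanishes on every closed submanifold $C\subset B_1$ of codimension two.
\end{lemma}

\begin{proof}
Let $\eta$ be the normal bundle of $C$ in $B_1$. The class $w_2(\eta)$ is the restriction of the Poincar\'e dual of $C$, which lies in $H^2(B_1)=0$. So $w(\eta)=1+z$ with $\deg z=1$. Since $\dim C=6$, we get $w(C)=(1+u|_C)(1+z)^{-1}$. Hence $w_i(C)=z^i$ for $i\le3$, and $w_4(C)=z^4+u|_C$. The fourth Wu class of $C$ is therefore
\[
v_4=w_4+w_1w_3+w_2^2+w_1^4=u|_C.
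\]
But $v_4$ vanishes on every closed manifold of dimension less than $8$.
\end{proof}

\section{Infinitesimally polar foliations are polar}\label{S:proof}

The goal of this section is the following result, from which the Main Theorem follows quickly.

\begin{theorem}\label{T:polar}
Let $\fol$ be an infinitesimally polar foliation on $M$ of codimension $d$, with $2\le d\le15$. Then $d=2$ and $\fol$ is polar.
\end{theorem}

We keep the notation of Section~\ref{S:leafspace}.

\subsection{The leaf space is a simplex}

\begin{proposition}\label{P:simplex}
Case {\rm(A)} of Proposition~\ref{P:shape} holds, and $\Gamma$ fixes no nonzero vector of $\RR^{d+1}$.
\end{proposition}

\begin{proof}
Suppose that (B) holds. Choose distinct boundary points $y_1,y_2$ of $X$ that include all the corners. Let $\pi/a_i$ be the angle at $y_i$, where $a_i=1$ is allowed. Let $m,m'$ be the multiplicities of the two boundary arcs between these points. As an orbifold, $X$ is the quotient by a reflection of a spindle with poles $y_1,y_2$. So it has a smooth height function whose only critical points are $y_1$ and $y_2$. By Lemma~\ref{L:lift} and \S\ref{S:euclid}, the leaves over these points form a dual pair with
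\[
k_i=1+a_i(m+m')/2\ge2,\qquad a_i\in\{1,2,3,4,6\}.
\]
The type $(7,15)$ would give $3a_2=7a_1$, which is impossible. The type $(7,4)$ is excluded by Lemma~\ref{L:notleaf}. This contradicts Proposition~\ref{P:types}.

So (A) holds. Suppose that $\Gamma$ fixes a unit vector $e$. The invariant function $y\mapsto\langle y,e\rangle$ on $\tilde X$ has only the critical points $\pm e$, and both lie on every mirror. By Lemma~\ref{L:lift} and \eqref{E:codim}, the leaves over $\pm e$ form a dual pair with $k_1=k_2\ge2$. Again this contradicts Proposition~\ref{P:types}.
\end{proof}

\subsection{Counting focal points}
Let $\Phi_t$ denote the geodesic flow on the unit tangent bundle $T^1\tilde X$.

\begin{lemma}\label{L:period}
There is an element $\tau\in\Gamma$ with $\Phi_\pi=\tau_*$. Moreover, $\Phi_{2\pi}$ is the identity.
\end{lemma}

\begin{proof}
Geodesics of $X$ are projections of horizontal geodesics of $M$, and so have period $\pi$. Hence each $v\in T^1\tilde X$ satisfies $\Phi_\pi(v)=\tau_*v$ for some $\tau\in\Gamma$. The vectors tangent to a given mirror form a submanifold of codimension two in $T^1\tilde X$. So the set of vectors tangent to no mirror is connected and dense, and $\Gamma$ acts freely on it. On this set $\tau$ is unique and locally constant, hence constant. By continuity, $\Phi_\pi=\tau_*$ everywhere. Applying this to $-v$ gives $\Phi_{-\pi}=\tau_*$, and thus $\Phi_{2\pi}=\mathrm{id}$.
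\end{proof}

Define
\[
N=d-1+\sum_Hm_H,
\]
where the sum runs over all mirrors of $\Gamma$. The next count starts from the argument used in \cite[Lemma 5.8]{DMR26} for sections of curvature $1$. Here the metric of $\tilde X$ is unknown, so we also have to determine the number of conjugate points.

\begin{proposition}\label{P:count}
There is a positive integer $n$ with $nN=22$, such that every geodesic of $\tilde X$ has exactly $2n(d-1)$ conjugate times in $(0,2\pi]$, counted with multiplicity.
\end{proposition}

\begin{proof}
Let $\gamma\colon\RR/2\pi\ZZ\to\tilde X$ be a unit speed geodesic, and let $h$ be its number of conjugate times in $(0,2\pi]$. By periodicity and compactness, there is an $\epsilon>0$ such that no geodesic has a conjugate time in $(2\pi,2\pi+\epsilon]$. So $h$ is the Morse index of the nondegenerate segment $\gamma|_{[0,2\pi+\epsilon]}$, and does not depend on $\gamma$.

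If $\gamma$ is not contained in a mirror $H$, then it meets $H$ transversally, say $n_H$ times. The initial vectors of such geodesics form a connected set, so $n_H$ does not depend on $\gamma$ either.

Take $\gamma$ starting at a regular point, and let $\hat\gamma$ be a corresponding horizontal geodesic of $M$. The normal Jacobi fields along $\hat\gamma$ have period $\pi$. Thus the number of focal points of $L_{\hat\gamma(0)}$ in $(0,2\pi j]$ is proportional to $j$. By \cite[Theorem 1.1]{Lyt09}, it differs by a bounded amount from the number of conjugate points of $\hat\gamma(0)$ in the same interval, which is $44j$. The two numbers are therefore equal. By \eqref{E:focal} and \eqref{E:codim},
\begin{equation}\label{E:44}
44=h+\sum_Hn_Hm_H.
\end{equation}

We compute $n_H$ and $h$ along special geodesics. Call a great circle $C$ of the linear model an \emph{edge circle} if it is an intersection of mirrors. It is then totally geodesic in $\tilde X$. Suppose that a unit speed geodesic goes around $C$ exactly $n_C$ times in time $2\pi$. A mirror $H$ that does not contain $C$ meets it in two points, so $n_H=2n_C$.

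By Proposition~\ref{P:simplex}, the vertices of a chamber form a basis of $\RR^{d+1}$. So each mirror misses some vertex. Any two vertices lie on an edge circle, and hence for any two mirrors there is an edge circle contained in neither. It follows that all the $n_H$ have the same even value $2n>0$.

Now let $\gamma$ parametrize an edge circle $C$, and let $\Gamma_C$ be the reflection group that fixes $C$ pointwise. The normal space of $C$ has dimension $d-1$. It is the sum of the reflection representations of the irreducible factors of $\Gamma_C$, which are absolutely irreducible and pairwise inequivalent. Parallel transport and the Jacobi operator along $\gamma$ commute with $\Gamma_C$. So these summands are parallel, and on each of them the Jacobi equation is a scalar equation.

Fix a summand. It contains the unit normal $E$ of some mirror $H\supset C$, and $E$ is parallel along $\gamma$. Tilting $\gamma'(0)$ towards $E$ produces geodesics $\gamma_s$ that are not contained in $H$ for small $s\ne0$. Their variation field is $\phi E$, where $\phi$ is a periodic solution of the scalar equation with $\phi(0)=0$ and $\phi'(0)=1$. The signed distance from $\gamma_s(t)$ to $H$, divided by $s$, converges to $\phi$ in $C^1$. As the zeros of $\phi$ are simple, there are exactly $n_H=2n$ of them in $(0,2\pi]$. Adding over the summands gives $h=2n(d-1)$, and \eqref{E:44} becomes $44=2nN$.
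\end{proof}

The group $\Gamma$ has at least $d+1$ mirrors, so $N\ge2d\ge4$. Therefore $N=22$ or $N=11$.

\subsection{The case $N=22$}

\begin{proposition}\label{P:22}
If $N=22$, then $d=2$ and $\fol$ is polar.
\end{proposition}

\begin{proof}
Here $n=1$, so every geodesic $\gamma$ of $\tilde X$ has $2(d-1)$ conjugate times in $(0,2\pi]$. By Lemma~\ref{L:period}, all geodesics issuing from a point meet again at the times $\pi$ and $2\pi$. Each of these times is thus conjugate with multiplicity $d-1$, and there are no conjugate times in $(0,\pi)$. So the index form of $\gamma|_{[0,\pi]}$ is nonnegative. For a parallel unit normal field $E$, evaluating it on $\sin(t)E$ gives
\[
\int_0^\pi\bigl(1-\sec(\gamma',E)\bigr)\sin^2t\,dt\ge0.
\]
Since $\sec\ge1$ on $\tilde X$, we conclude that $\tilde X$ has constant curvature $1$.

We also have $\sec\ge1$ on $M$. By O'Neill's formula, every horizontal plane in $M_0$ has curvature $1$, and the horizontal distribution on $M_0$ is integrable. The first fact gives $d=2$ by \S\ref{S:cayley}. The second implies that $\fol$ is polar, by \cite{Ale06}.
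\end{proof}

\subsection{The case $N=11$}

\begin{proposition}\label{P:11}
The case $N=11$ does not occur.
\end{proposition}

\begin{proof}
Suppose $N=11$. Define the \emph{size} of a direct factor of the reflection group $\Gamma$ to be its rank plus the sum of the multiplicities of its mirrors. Sizes are additive, and $\Gamma$ itself has rank $d+1\ge3$ and size $N+2=13$.

{\it Step 1: $\Gamma$ is reducible.} An irreducible reflection group of rank $\rho$ has at least $\rho(\rho+1)/2$ mirrors. So its size is at least $9$ if $\rho=3$, and at least $14$ if $\rho\ge4$. In the irreducible groups $\mathsf A_3$, $\mathsf C_3$, $\mathsf H_3$ of rank three, each conjugacy class of reflections has $3$, $6$ or $15$ elements. Their sizes are thus divisible by $3$. Hence no irreducible group of rank at least three has size $13$.

{\it Step 2: $\Gamma$ has two irreducible factors, of sizes $5$ and $8$.} Consider any nontrivial splitting $(\RR^{d+1},\Gamma)=(V',\Gamma')\times(V'',\Gamma'')$, with sizes $s'$ and $s''$. Let $S',S''\subset\tilde X$ be the unit spheres of $V',V''$. They are the fixed sets of $\Gamma''$ and $\Gamma'$, and so are totally geodesic. Put
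\[
B'=\sigma^{-1}(S'/\Gamma),\qquad B''=\sigma^{-1}(S''/\Gamma).
\]
These sets are compact. They are connected, because $S'/\Gamma$, $S''/\Gamma$ and the leaves are.

Let $p\in B'$ lie over $y\in S'$. The Weyl group $W_p=\Gamma'_y\times\Gamma''$ acts as a product on $T_y\tilde X=T_yS'\oplus V''$. By (P2), the slice foliation splits accordingly, with $\nu_p=\nu'\oplus\nu''$. By (P1), $\dim\nu''=s''$. Near the origin, the points of the slice that belong to $B'$ are exactly those of $\nu'$. So the slice theorem shows that $B'$ is a submanifold of codimension $s''$. In the same way, $B''$ is a submanifold of codimension $s'$.

The invariant function $(y',y'')\mapsto|y'|^2$ on $\tilde X$ is maximal on $S'$, is minimal on $S''$, and has no other critical points. By Lemma~\ref{L:lift}, $(B',B'')$ is a dual pair of type $(s''-1,s'-1)$. The two entries add up to $11$, so Proposition~\ref{P:types} gives $\{s',s''\}=\{5,8\}$. In particular, every irreducible factor has size $5$ or $8$. As the total size is $13$, the claim follows.

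{\it Step 3: the contradiction.} Let $\Gamma'$ be the factor of size $5$, so that $(B',B'')$ has type $(7,4)$. By the bounds in Step 1, both factors have rank at most two.

If $\Gamma'$ has rank one, then $\Gamma''$ has rank two and $d=2$. Moreover $S'/\Gamma$ is a point, so $B'$ is a leaf. This contradicts Lemma~\ref{L:notleaf}.

If $\Gamma'$ has rank two, then it is of type $\mathsf A_2$, and its three mirrors have multiplicity $1$. The quotient $S'/\Gamma$ is an interval. Let $C_1,C_2\subset B'$ be the leaves over its endpoints. At a point of $C_i$, (P1) gives $\dim\nu'=2$, so $C_i$ has codimension two in $B'$. By Lemma~\ref{L:wu}, the generator $u\in H^4(B')$ vanishes on $C_1$ and on $C_2$.

The invariant cubic form on $V'$ induces a smooth function on $B'$, by Lemma~\ref{L:lift}. Its maximum and minimum sets are $C_1$ and $C_2$. It has no other critical points, since horizontal lifts of the geodesic $S'$ stay in $B'$. So $B'\setminus C_1$ deformation retracts onto $C_2$, and $B'\setminus C_2$ onto $C_1$. Thus $B'$ is the union of two open sets on each of which $u$ vanishes. This gives $u^2=0$, contradicting \eqref{E:B1}.
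\end{proof}

Propositions~\ref{P:22} and \ref{P:11} prove Theorem~\ref{T:polar}.

\subsection{Concluding the proof}

\begin{proof}[Proof of the Main Theorem]
By \S\ref{S:infpolar}, each of (d) and (e) implies (a). Since $M$ is compact, (a) is equivalent to (c) by \cite[Theorem 1.4]{LT10}. A compact Riemannian orbifold has bounded curvature, so (b) implies (c).

Assume (a). The leaves are compact by Proposition~\ref{P:closed}, and then (b) follows from \S\ref{S:infpolar}. If $d=1$, horizontal geodesics are sections, so (d) and (e) hold. If $d\ge2$, they hold by Theorem~\ref{T:polar}. Finally, the nontrivial polar foliations on $\CaP$ are those of Table~\ref{T:list}, by the Main Theorem of \cite{DMR26}.
\end{proof}

\begin{thebibliography}{DMR26}

\bibitem[Ale06]{Ale06} M.~M. Alexandrino, \emph{Proofs of conjectures about singular Riemannian foliations}, Geom. Dedicata \textbf{119} (2006), 219--234.

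\bibitem[AT08]{AT08} M.~M. Alexandrino and D.~T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3271--3280.

\bibitem[Car39]{Car39} \'E.~Cartan, \emph{Sur des familles remarquables d'hypersurfaces isoparam\'etriques dans les espaces sph\'eriques}, Math. Z. \textbf{45} (1939), 335--367.

\bibitem[CR26]{CR26} F.~C. Caramello Jr. and L.~Ribeiro dos Santos, \emph{Infinitesimally polar Killing foliations via geometric resolutions}, arXiv:2610.25582.

\bibitem[DMR26]{DMR26} M.~Dom\'inguez-V\'azquez, R.~A.~E. Mendes and M.~Radeschi, \emph{Polar foliations on the Cayley plane}, arXiv:2611.11638.

\bibitem[DN85]{DN85} J.~Dorfmeister and E.~Neher, \emph{Isoparametric hypersurfaces, case $g=6$, $m=1$}, Comm. Algebra \textbf{13} (1985), 2299--2368.

\bibitem[EH99]{EH99} J.-H. Eschenburg and E.~Heintze, \emph{On the classification of polar representations}, Math. Z. \textbf{232} (1999), 391--398.

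\bibitem[FG16]{FG16} F.~Fang and K.~Grove, \emph{Reflection groups in non-negative curvature}, J. Differential Geom. \textbf{102} (2016), 179--205.

\bibitem[FGT17]{FGT17} F.~Fang, K.~Grove and G.~Thorbergsson, \emph{Tits geometry and positive curvature}, Acta Math. \textbf{218} (2017), 1--53.

\bibitem[GH87]{GH87} K.~Grove and S.~Halperin, \emph{Dupin hypersurfaces, group actions and the double mapping cylinder}, J. Differential Geom. \textbf{26} (1987), 429--459.

\bibitem[GK16]{GK16} C.~Gorodski and A.~Kollross, \emph{Some remarks on polar actions}, Ann. Global Anal. Geom. \textbf{49} (2016), 43--58.

\bibitem[GL16]{GL16} C.~Gorodski and A.~Lytchak, \emph{Isometric actions on spheres with an orbifold quotient}, Math. Ann. \textbf{365} (2016), 1041--1067; arXiv:1407.5863.

\bibitem[LT10]{LT10} A.~Lytchak and G.~Thorbergsson, \emph{Curvature explosion in quotients and applications}, J. Differential Geom. \textbf{85} (2010), 117--139.

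\bibitem[Lyt09]{Lyt09} A.~Lytchak, \emph{Notes on the Jacobi equation}, Differential Geom. Appl. \textbf{27} (2009), 329--334.

\bibitem[Lyt10]{Lyt10} A.~Lytchak, \emph{Geometric resolution of singular Riemannian foliations}, Geom. Dedicata \textbf{149} (2010), 379--395.

\bibitem[Lyt14]{Lyt14} A.~Lytchak, \emph{Polar foliations of symmetric spaces}, Geom. Funct. Anal. \textbf{24} (2014), 1298--1315.

\bibitem[MR19]{MR19} R.~A.~E. Mendes and M.~Radeschi, \emph{A slice theorem for singular Riemannian foliations, with applications to smooth basic functions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4931--4949.

\bibitem[M\"un81]{Mun81} H.~F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren. II}, Math. Ann. \textbf{256} (1981), 215--232.

\bibitem[PaT88]{PaTe88} R.~S. Palais and C.-L. Terng, \emph{Critical point theory and submanifold geometry}, Lecture Notes in Math. 1353, Springer, 1988.

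\bibitem[PT99]{PT99} F.~Podest\`a and G.~Thorbergsson, \emph{Polar actions on rank-one symmetric spaces}, J. Differential Geom. \textbf{53} (1999), 131--175.

\bibitem[Rad14]{Rad14} M.~Radeschi, \emph{Clifford algebras and new singular Riemannian foliations in spheres}, Geom. Funct. Anal. \textbf{24} (2014), 1660--1682.

\bibitem[Sch75]{Sch75} G.~W. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem[Tak76]{Tak76} R.~Takagi, \emph{A class of hypersurfaces with constant principal curvatures in a sphere}, J. Differential Geom. \textbf{11} (1976), 225--233.

\bibitem[Tan98]{Tan98} Z.~Tang, \emph{Multiplicities of equifocal hypersurfaces in symmetric spaces}, Asian J. Math. \textbf{2} (1998), 181--214.

\bibitem[Ter85]{Ter85} C.-L. Terng, \emph{Isoparametric submanifolds and their Coxeter groups}, J. Differential Geom. \textbf{21} (1985), 79--107.

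\bibitem[Wie26]{Wie26} S.~Wiesendorf, \emph{Hyperpolarity of polar foliations of codimension two}, arXiv:2611.08480.

\bibitem[Wil06]{Wil06} B.~Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. (2) \textbf{163} (2006), 607--668.

\end{thebibliography}

\end{document}
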